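\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{A Probabilistic Origin for Multivariate Hahn\\ and Racah Polynomials of Stieltjes Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoare and Rahman diagonalized a Markov chain of cumulative Bernoulli trials by bivariate Krawtchouk polynomials. In their chain, as in its extension to more colours, the dice move independently. We add a reinforcement parameter that makes the dice interact, and show that the chain remains exactly soluble for any number of colours and arbitrary saving probabilities. The eigenfunctions are multivariate Hahn polynomials, and every eigenvalue is the ratio of two values of a Stieltjes polynomial. We prove that no other colour-by-colour birth and death rule gives orthogonal polynomial eigenfunctions. Finally we lift the kernel to the multivariate Racah weight, and determine the saving probabilities for which the lift is always stochastic.
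\end{abstract}

\noindent{\it Mathematics Subject Classification:} 33C50; 60J10

\section{Introduction}

Hoare and Rahman \cite{HR} studied a game with $N$ dice, in which a die showing a success is kept with a probability depending on its colour and all other dice are thrown afresh. For two colours of success they found that the eigenfunctions of the resulting Markov chain are bivariate Krawtchouk polynomials, now often named after Rahman, with eigenvalues of the form $\lambda_1^{m_1}\lambda_2^{m_2}$. Gr\"unbaum and Rahman \cite{GR} carried this to any number of colours, and Sasaki \cite{Sa} expressed all the parameters through the roots of one characteristic equation. These chains are soluble because the dice move independently, so that the case $N=1$ determines everything; see \cite{DG}. For the same reason the equilibrium is always multinomial.

To climb from the Krawtchouk level to the Hahn or Racah level, the dice must interact. Soluble chains at the Hahn level are known in one variable \cite{CHR,OS}, and in several variables when all colours are discarded at the same rate \cite{KZ}. But it is the dependence of the saving probability on the colour that singles out the Rahman polynomials among all orthogonal bases. We know of no interacting version of the chain that keeps this feature and has been solved.

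In this paper we construct such a chain and solve it for all values of its parameters (Theorem~1). The chain of \cite{HR,GR,Sa} is the case of zero reinforcement. We then show that our rule of reinforcement is forced (Theorem~2), and pass to the Racah weight, at the top of the discrete Askey scheme (Theorem~3).

\medskip
{\bf The statistical model.}
There are $N\ge1$ dice and $d+1\ge2$ colours. The state space is
\[
S_N=\{x\in\mathbb N_0^{d+1}:\ |x|=x_1+\dots+x_{d+1}=N\}.
\]
Colour $r$ has a saving probability $\alpha_r\in[0,1)$ and a weight $\beta_r>0$, and there is a reinforcement parameter $\eps\ge0$. We put $\theta_r=1-\alpha_r$ and write $e_r$ for the unit vectors. In \cite{HR} the last colour is the `blank', with $\alpha_{d+1}=0$.

\medskip
{\bf Realization of the chain.} Let the present state be $x$.

{\bf Step 1.} Each die of colour $r$ is saved with probability $\alpha_r$, independently of the others. The remaining dice go to a pool. Let $k_r$ be the number of dice of colour $r$ left on the table.

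{\bf Step 2.} While the pool is not empty, one die at a time is moved. The move is chosen with probability proportional to the following weights:
\begin{equation}\label{rule}
k\to k+e_r:\quad \beta_r+\eps\theta_rk_r,\qquad\qquad k\to k-e_r:\quad \eps\theta_rk_r .
\end{equation}
Thus, besides the ordinary throws, a die on the table may recruit a die from the pool to its own colour, or with equal chance be lost to the pool.

{\bf Step 3.} When the pool first becomes empty, the table shows the new state $x'$.

\medskip
The walk in Step 2 reaches $S_N$ with probability one. Let $H(k,x')$ be the probability that, started at $k$, it does so at $x'$. The transition kernel is the convolution
\begin{equation}\label{K}
K(x,x')=\sum_k\ \prod_{r=1}^{d+1}\binom{x_r}{k_r}\alpha_r^{k_r}\theta_r^{x_r-k_r}\ H(k,x').
\end{equation}
For $\eps=0$ the law $H(k,\cdot)$ is a shifted multinomial. If also $d=2$ and $\alpha_3=0$, then \eqref{K} is the kernel (1.2) of \cite{HR}.

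\medskip
{\bf Example.} Take $d=1$, $N=2$, $\alpha=(\frac12,0)$, $\beta=(\frac12,1)$ and $\eps=1$. On the states $x_1=0,1,2$,
\[
K=\frac1{39}\begin{pmatrix}20&12&7\\12&15&12\\7&12&20\end{pmatrix}.
\]
The eigenvalues are $1,\frac13,\frac1{13}$, so they are no longer powers of one number.

\medskip
Our problem is to solve
\[
(KP)(x):=\sum_{x'\in S_N}K(x,x')P(x')=\Lambda P(x).
\]
In \cite{HR} the kernel acts on distributions, which multiplies each eigenfunction by the equilibrium law. We first describe the polynomials that will appear.

\section{Orthogonal polynomials on the discrete simplex}

Put
\[
z_r=1/\theta_r,\qquad c_r=\beta_r/\theta_r,\qquad C=c_1+\dots+c_{d+1},\qquad [c]_n=\prod_{j=0}^{n-1}(c+j\eps).
\]
We use multi-index notation, and $\ff{k}{a}$ denotes a product of falling factorials. The P\'olya distribution
\begin{equation}\label{pi}
\pi(x)=\frac{N!}{[C]_N}\prod_{r=1}^{d+1}\frac{[c_r]_{x_r}}{x_r!}
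\end{equation}
is the multivariate Hahn weight when $\eps>0$, and is multinomial when $\eps=0$.

Suppose for now that the $\alpha_r$ are distinct, so that there are $d$ gaps between the points $z_r$. Given $m\in\mathbb N_0^d$ with $|m|=n$, let $w_1,\dots,w_n$ be the solution of
\begin{equation}\label{St}
\sum_{r=1}^{d+1}\frac{c_r}{w_i-z_r}+\sum_{j\ne i}\frac{2\eps}{w_i-w_j}=0,\qquad i=1,\dots,n,
\end{equation}
that has $m_l$ points in the $l$th gap. For $\eps>0$ this solution exists and is unique up to order, by the theorem of Stieltjes \cite[Section 6.8]{Sz}: it is the maximum point of the strictly concave function
\[
\sum_{i,r}c_r\log|w_i-z_r|+2\eps\sum_{i<j}\log(w_j-w_i)
\]
on the set of such configurations with $w_1<\dots<w_n$. For $\eps=0$ the second sum in \eqref{St} is omitted, and the one zero of $\sum_r c_r/(w-z_r)$ in the $l$th gap is repeated $m_l$ times. Define
\begin{equation}\label{pQ}
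\ell_i(y)=\sum_{r=1}^{d+1}\frac{y_r}{z_r-w_i},\qquad p_m(y)=\prod_{i=1}^n\ell_i(y),\qquad Q_m(\zeta)=\prod_{i=1}^n(w_i-\zeta).
\end{equation}
Let $U$ be the linear map on polynomials of degree at most $N$ given by
\[
(Uy^a)(k)=\ff{k}{a}\big/\ff{N}{|a|},
\]
and let $P_m$ be the restriction of $Up_m$ to $S_N$. In words, $P_m(x)$ is the mean of $\prod_i(z_{r_i}-w_i)^{-1}$, where $r_1,\dots,r_n$ are the colours of $n$ dice drawn from $x$ without replacement.

For $\eps=0$ these are Krawtchouk polynomials in the sense of Griffiths \cite{Gr}, and for $d=2$ they are constant multiples of the quadruple series (2.28) of \cite{HR}. For $\eps>0$ they are, up to normalization, the Hahn polynomials recently introduced by Iliev \cite{I2} as eigenfunctions of Gaudin operators.

\begin{theorem}
The kernel \eqref{K} is reversible with respect to \eqref{pi}. The $P_m$ with $|m|\le N$ are polynomials of degree $|m|$, they form an orthogonal basis of $L^2(\pi)$, and
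\begin{equation}\label{eig}
KP_m=\Lambda_mP_m,\qquad \Lambda_m=\frac{Q_m(1)}{Q_m(0)}.
\end{equation}
When some $\alpha_r$ coincide, the same holds with $p_m$ and $Q_m$ given by \eqref{deg}. In all cases $0\le\Lambda_m<1$ for $m\ne0$, and the largest of these eigenvalues is the largest zero of
\[
\chi(\lambda)=\sum_r\beta_r\prod_{s\ne r}(\lambda-\alpha_s).
\]
In particular the spectral gap depends neither on $N$ nor on $\eps$.
\end{theorem}

In the Example the $Q_m$ are Legendre polynomials for the interval $[1,2]$. The zeros $\frac32$ and $\frac32\pm\frac1{2\sqrt3}$ give the eigenvalues $\frac13$ and $\frac1{13}$.

One might expect a simpler rule, such as an ordinary P\'olya urn, to serve equally well in Step~2. It does not.

\begin{theorem}
Let $d\ge2$ and, as in {\rm\cite{HR,GR}}, let $\alpha_{d+1}=0$ and $0<\alpha_r<1$ for $r\le d$. Replace the two weights in \eqref{rule} by arbitrary functions $B_r(k_r)>0$ and $D_r(k_r)\ge0$, independent of $N$, with $D_r(0)=0$. Suppose that for every $N$ the resulting kernel is reversible and preserves the polynomials of degree at most $1$ and those of degree at most $2$. Then the weights are of the form \eqref{rule} for some $\beta_r>0$ and $\eps\ge0$.
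\end{theorem}

A kernel diagonalized by a full system of orthogonal polynomials satisfies these hypotheses. So Theorems 1 and 2 together identify all rules of this type that have such eigenfunctions.

\medskip
We turn to the Racah level. Only the ratios of the $\beta_r$ and $\eps$ matter in \eqref{rule}, so for positive reinforcement we may take $\eps=1$. Fix a further parameter $\rho>0$, and for $x\in S_N$ put
\[
\kappa_r=\rho+\sum_{t=1}^r(c_t+2x_t),\qquad \xi_r=(\kappa_r-1)^2 .
\]
Tratnik's multivariate Racah weight \cite{Tr}, written in the increments $x_r$ of his variables, is
\begin{equation}\label{pirho}
\pi^\rho(x)=\text{const}\cdot\prod_{r=1}^{d+1}
\frac{(c_r)_{x_r}}{x_r!\,(\kappa_{r-1})_{x_r}(\kappa_{r-1}+c_r+x_r-1)_{x_r}} .
\end{equation}
For $d=1$ this is the weight of the $6$-$j$ symbols. With one more variable $y_0$ and $Y_r=y_0+\dots+y_r$, set
\begin{equation}\label{Psi}
\Psi_x(y)=\prod_{r=1}^{d+1}y_r^{x_r}\,{}_2F_1\bigl(-x_r,\,1-c_r-x_r;\,\kappa_{r-1};\,-Y_{r-1}/y_r\bigr).
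\end{equation}
For $a\in S_N$ let $\Psi_{x,a}$ be the coefficient of $y_1^{a_1}\cdots y_{d+1}^{a_{d+1}}$ in $\Psi_x$, and define
\begin{equation}\label{V}
V(x,a)=\frac{\Psi_{x,a}}{(\rho)_N}\prod_{r=1}^{d+1}\frac{(\kappa_{r-1})_{x_r}(c_r)_{a_r}}{(c_r)_{x_r}},\qquad
K^\rho=VKV^{-1},\qquad R_m=VP_m .
\end{equation}
The matrix $V$ is triangular with positive diagonal, because $\Psi_{x,x}=1$ and every other $a$ with $\Psi_{x,a}\ne0$ has $\sum ra_r<\sum rx_r$. As $\rho\to\infty$ it tends to the identity, so $K^\rho\to K$. Clearly $K^\rho R_m=\Lambda_mR_m$. Since $V$ has entries of both signs, the real question is whether $K^\rho$ is a transition kernel.

\begin{theorem}
The $R_m$ with $|m|\le N$ are polynomials of degree $|m|$ in $\xi_1,\dots,\xi_d$ and form an orthogonal basis of $L^2(\pi^\rho)$. The matrix $K^\rho$ has unit row sums and satisfies detailed balance with respect to $\pi^\rho$. For given $\alpha$, its entries are nonnegative for all $N$, $\beta$ and $\rho$ if and only if
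\begin{equation}\label{order}
\alpha_1\ge\alpha_2\ge\dots\ge\alpha_d .
\end{equation}
\end{theorem}

Condition \eqref{order} can always be met by numbering the colours suitably. Hence every chain of Theorem~1 with $\eps>0$ has a stochastic Racah extension with the same spectrum.

Theorem 1 is proved in Sections 3--5, Theorem 2 in Section 6, and Theorem 3 in Section 7.

\section{A Stieltjes extension of the Rahman polynomials}

Here and in Section 4 the $\alpha_r$ are distinct. Let
\[
\Delta_r=\eps y_r\partial_r^2+c_r\partial_r,\qquad \Delta=\sum_{r=1}^{d+1}\Delta_r,\qquad Y=\sum_{r=1}^{d+1}y_r,\qquad
\langle y^a,y^b\rangle=\delta_{ab}\prod_ra_r!\,[c_r]_{a_r}.
\]
In this inner product $\Delta_r$ is the adjoint of multiplication by $y_r$. We call a polynomial \emph{harmonic} if $\Delta$ annihilates it, and we call a homogeneous polynomial a \emph{form}. The harmonic polynomials are the orthogonal complement of the multiples of $Y$. For a harmonic form $p$ of degree $n$, Euler's relation gives
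\begin{equation}\label{rad}
\Delta\bigl(f(Y)p\bigr)=\bigl(\eps Yf''(Y)+(C+2\eps n)f'(Y)\bigr)p .
\end{equation}
Consequently, if $p'$ is also a harmonic form,
\begin{equation}\label{Yj}
\langle Y^jp,Y^{j'}p'\rangle=\delta_{jj'}\,j!\,[C+2\eps n]_j\,\langle p,p'\rangle .
\end{equation}

Let $t$ be a constant. When $w_i\ne w_j$, partial fractions give
\[
\sum_r y_r(\partial_r\ell_i)(\partial_r\ell_j)=\frac{(\ell_i-t)-(\ell_j-t)}{w_i-w_j}.
\]
Therefore, by \eqref{St},
\[
\Delta\prod_i(\ell_i-t)=-\sum_i\Bigl(\sum_r\frac{c_r}{w_i-z_r}+\sum_{j\ne i}\frac{2\eps}{w_i-w_j}\Bigr)\prod_{j\ne i}(\ell_j-t)=0,
\]
the terms in $\eps$ being absent when $\eps=0$. Thus both $p_m$ and $h_m:=\prod_i(\ell_i-1)$ are harmonic.

Let $\sigma_\zeta$ be the substitution $y_r\mapsto(z_r-\zeta)y_r$. Since $\sigma_\zeta\ell_i=Y+(w_i-\zeta)\ell_i$, we have
\begin{align}
\sigma_\zeta h_m&=Q_m(\zeta)\,p_m\qquad\text{on the plane }Y=1,\label{conf}\\
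\sigma_\zeta p_m&\equiv Q_m(\zeta)\,p_m\qquad\text{modulo }Y.\label{cone}
\end{align}
The operator $\sigma_\zeta$ is diagonal on monomials and hence symmetric. So \eqref{cone} gives
\[
Q_m(\zeta)\langle p_m,p_{m'}\rangle=\langle\sigma_\zeta p_m,p_{m'}\rangle=\langle p_m,\sigma_\zeta p_{m'}\rangle=Q_{m'}(\zeta)\langle p_m,p_{m'}\rangle .
\]
The $Q_m$ are distinct, and so the $p_m$ are mutually orthogonal.

To transfer this to $S_N$, note that $\sum_r\ff{x}{a+e_r}=(N-|a|)\ff{x}{a}$ for $x\in S_N$. Thus $U(Yg)=Ug$ on $S_N$ whenever $\deg g<N$. It follows that, for $\deg g\le N$,
\begin{equation}\label{plane}
\text{the values of $Ug$ on $S_N$ depend only on the values of $g$ on the plane $Y=1$.}
\end{equation}
In particular $P_m=U(Y^{N-n}p_m)$ on $S_N$, where $n=|m|$. If $F=\sum F_xy^x$ is a form of degree $N$, then $UF(x)=x!F_x/N!$ on $S_N$. Hence two such forms satisfy
\[
\sum_x\pi(x)\,UF(x)\,UF'(x)=\frac{\langle F,F'\rangle}{N!\,[C]_N}.
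\]
Together with \eqref{Yj} this gives
\begin{equation}\label{norm}
\sum_x\pi(x)P_m(x)P_{m'}(x)=\delta_{mm'}\,\frac{(N-n)!\,[C+2\eps n]_{N-n}}{N!\,[C]_N}\,\langle p_m,p_m\rangle .
\end{equation}
For $n\le N$ the $P_m$ with $|m|\le n$ are therefore $\binom{n+d}{d}$ independent polynomials of degree at most $n$ on $S_N$, and they span all such polynomials. So $P_m$ has degree exactly $|m|$, and for $n=N$ we obtain a basis of $L^2(\pi)$.

\section{Eigenvalues and eigenfunctions of $K$}

The generator belonging to \eqref{rule} is
\[
\cA f(k)=\sum_r\theta_r\Bigl\{(c_r+\eps k_r)\bigl(f(k+e_r)-f(k)\bigr)+\eps k_r\bigl(f(k-e_r)-f(k)\bigr)\Bigr\}.
\]
For a function $f$ on $S_N$, the mean exit value $Hf$ is the unique extension of $f$ to $|k|\le N$ that is annihilated by $\cA$ for $|k|<N$. We shall write down this extension for $f=P_m$.

Taking differences, we find
\begin{equation}\label{Afall}
\cA\,\ff{k}{a}=\sum_r\theta_ra_r\bigl(c_r+\eps(a_r-1)\bigr)\ff{k}{a-e_r}.
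\end{equation}
On the other hand $\Delta_ry^a=a_r(c_r+\eps(a_r-1))y^{a-e_r}$. Since $\theta_rz_r=1$, every form $g$ of degree $j\le N$ satisfies
\[
\cA\,U\sigma_0g=\frac1{N-j+1}\,U\sigma_0\Delta g .
\]
Each homogeneous part of $h_m$ is harmonic, because $\Delta$ lowers degrees by exactly one. Hence $\cA\,U\sigma_0h_m=0$. By \eqref{conf} and \eqref{plane}, $U\sigma_0h_m=Q_m(0)P_m$ on $S_N$. Also $Q_m(0)>0$, since all $z_r\ge1$. Therefore
\[
HP_m=\frac{U\sigma_0h_m}{Q_m(0)} .
\]

It remains to average over Step 1. The binomial average of $\ff{k}{a}$ is $\alpha^a\ff{x}{a}$, and $\alpha_rz_r=z_r-1$. So the average replaces $\sigma_0$ by $\sigma_1$. Using \eqref{conf} and \eqref{plane} again, we obtain on $S_N$
\[
KP_m=\frac{U\sigma_1h_m}{Q_m(0)}=\frac{Q_m(1)}{Q_m(0)}\,P_m ,
\]
which is \eqref{eig}. The spectral resolution of the $t$-step kernel is thus
\[
K^t(x,x')=\pi(x')\sum_{|m|\le N}\Lambda_m^t\,\frac{P_m(x)P_m(x')}{\|P_m\|_\pi^2},
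\]
with the norms \eqref{norm}. This formula also exhibits detailed balance.

\section{The degenerate case and the spectral gap}

Now let the $\alpha_r$ be arbitrary. Divide the colours into classes $G$ of equal saving probability $\alpha_G$, and put $z_G=1/(1-\alpha_G)$ and $Y_G=\sum_{r\in G}y_r$. Apply Section 3 to the variables of $G$, with the given $c_r$ but with any distinct auxiliary points in place of the $z_r$. This yields mutually orthogonal harmonic forms $\phi_G$, indexed by $|G|-1$ nonnegative integers whose sum is the degree $\nu_G$. For a class of one colour, $\phi_G=1$.

Choose one such form for each class and let $\phi=\prod_G\phi_G$. By \eqref{rad}, $\Delta$ acts on $\phi$ times a function of the $Y_G$ as an operator of the same kind in the variables $Y_G$, with parameters
\[
c_G=\sum_{r\in G}c_r+2\eps\nu_G .
\]
Prescribe the number of points in each gap between the $z_G$, and let the $w_i$ solve \eqref{St} with the data $(z_G,c_G)$. With $\ell_i$ as in \eqref{pQ}, define
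\begin{equation}\label{deg}
p_m=\phi\prod_i\ell_i,\qquad h_m=\phi\prod_i(\ell_i-1),\qquad Q_m(\zeta)=\prod_G(z_G-\zeta)^{\nu_G}\prod_i(w_i-\zeta).
\end{equation}
The label $m$ collects the indices of the $\phi_G$ and the numbers of points in the gaps. These are $d$ nonnegative integers, and their sum is $\deg p_m$.

The polynomials $p_m$ and $h_m$ are harmonic, by the calculation of Section 3 in the variables $Y_G$. Since $\sigma_\zeta\phi=\prod_G(z_G-\zeta)^{\nu_G}\phi$, the relations \eqref{conf} and \eqref{cone} still hold. Two forms $p_m$ with different $\phi$ are orthogonal by \eqref{Yj}, applied in a class where the factors differ. Two with the same $\phi$ have different $Q_m$, and are orthogonal as before. The rest of Sections 3 and 4 applies unchanged, and gives
\begin{equation}\label{degeig}
\Lambda_m=\prod_G\alpha_G^{\nu_G}\prod_i\Bigl(1-\frac1{w_i}\Bigr).
\end{equation}

Thus $\Lambda_m$ is a product of $|m|$ factors from $[0,1)$. For $|m|=1$ the eigenvalues are the $\alpha_G$, each $|G|-1$ times, and the numbers $\lambda=1-1/w$ with
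\[
0=\sum_r\frac{c_r}{w-z_r}=(1-\lambda)\sum_r\frac{\beta_r}{\lambda-\alpha_r}.
\]
These are exactly the zeros of $\chi$. Let $\lambda_*$ be the largest. To finish the proof of Theorem 1 it suffices to find, for each $m\ne0$, one factor in \eqref{degeig} that is at most $\lambda_*$.

If the largest $\alpha_r$ is repeated, it equals $\lambda_*$ and any factor will do. Otherwise $\lambda_*=1-1/w_*$ with $w_*$ in the rightmost gap. Then any factor $\alpha_G$ with $\nu_G>0$ will do, and so will any $w_i$ in another gap. There remains the case in which $\phi=1$ and all the $w_i$ lie in the rightmost gap. By \eqref{St}, the smallest of them satisfies $\sum_rc_r/(w_i-z_r)\ge0$. This sum decreases across the gap and vanishes at $w_*$, so $w_i\le w_*$. Theorem~1 is proved.

In the setting of \cite{HR} we have $\eps=0$, $d=2$, $\alpha_3=0$ and $\sum\beta_r=1$. Then $\Lambda_m=\lambda_1^{m_1}\lambda_2^{m_2}$, where $\lambda_1,\lambda_2$ are the zeros of
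\[
\chi(\lambda)=\lambda^2-\bigl(\alpha_1(1-\beta_1)+\alpha_2(1-\beta_2)\bigr)\lambda+\alpha_1\alpha_2\beta_3 .
\]
This agrees with (4.23) of \cite{HR}. Formulas (5.14) and (6.3) there retain only the larger zero and need correcting accordingly. For instance, when $\alpha_1=\alpha_2=\alpha$ the two zeros are $\alpha$ and $\alpha\beta_3$.

\section{Uniqueness of the reinforcement rule}

We now prove Theorem 2. Write $o=d+1$ for the blank colour. Let $\cA'$, $H'$, $K'$ be the generator, exit law and kernel of the given rule. Put $\beta_r=B_r(0)$, and scale all the weights so that $\sum\beta_r=1$.

No blank is saved, so Step 1 involves only the face $k_o=0$ of the simplex $|k|\le N$. The functions $\ff{k}{a}$ with $a_o=0$ and $|a|\le N$ form a basis both on this face and on $S_N$, and Step~1 multiplies them by $\alpha^a\ne0$. The hypothesis on degrees therefore says that, for $n=1,2$,
\begin{equation}\label{face}
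\text{if $\deg f\le n$, then $H'f$ is a polynomial of degree at most $n$ on the face $k_o=0$.}
\end{equation}

{\bf Two dice.} Let $N=2$, $\gamma_r=B_r(1)-\beta_r$ and $\delta_r=D_r(1)$. Let $M(k)=\sum_xH'(k,x)\,x$ be the mean exit vector, and let $g=M(0)/2$. By \eqref{face}, $M(e_r)=g+e_r$ for $r\ne o$. Conditioning on the first move from $e_r$ gives
\[
(1+\gamma_r+\delta_r)M(e_r)=e_r+\beta+2\gamma_re_r+2\delta_rg ,
\]
and so
\begin{equation}\label{crit}
(1+\gamma_r-\delta_r)\,g=\beta+(\gamma_r-\delta_r)\,e_r .
\end{equation}
The blank component shows that $\gamma_r-\delta_r$ is the same for all $r\ne o$. Comparing \eqref{crit} for two such $r$, we get $\gamma_r=\delta_r$ and $g=\beta$. Now $M(0)=\sum_r\beta_rM(e_r)$ gives $M(e_o)=g+e_o$. Thus \eqref{crit} holds for $r=o$ as well, and $\gamma_o=\delta_o$. In particular all $\gamma_r\ge0$.

Put $\omega_r=1/(1+2\gamma_r)$, $\eps_r=\gamma_r/\theta_r$ and $\mu=H'(0,\cdot)$. Conditioning on the first two moves, we find
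\[
\mu(e_r+e_s)=\frac{\beta_r\beta_s(\omega_r+\omega_s)}{1-\sum_t\beta_t\omega_t\gamma_t}\qquad(r\ne s).
\]
Fix distinct colours $r,s\ne o$, and consider the states $X_1=2e_o$, $X_2=e_o+e_r$ and $X_3=e_r+e_s$. Let
\[
u=\theta_r+\alpha_r\omega_r\gamma_r=\omega_r\theta_r(1+\gamma_r+\eps_r),\qquad v=\theta_su+\theta_r\alpha_s\omega_s\gamma_s .
\]
These are the probabilities of passing through the empty table from $X_2$ and from $X_3$. We have $K'(X_1,\cdot)=\mu$ and
\begin{align*}
K'(X_2,X_1)&=u\mu(X_1),& K'(X_2,X_3)&=u\mu(X_3)+\alpha_r\omega_r\beta_s,\\
K'(X_3,X_1)&=v\mu(X_1),& K'(X_3,X_2)&=v\mu(X_2)+\alpha_r\theta_s\omega_r\beta_o .
\end{align*}
By reversibility the cycle $X_1X_2X_3X_1$ has the same probability as its reverse. This condition reduces to $(\omega_o+\omega_r)v=(\omega_r+\omega_s)\theta_su$. Since $\gamma_o=\eps_o$, it is equivalent to
\[
(1+\gamma_r+\eps_o)(\eps_s-\gamma_s)=(1+\gamma_r+\eps_r)(\eps_o-\gamma_s).
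\]
The left side is nonnegative, so $0\le\eps_o-\gamma_s\le\eps_o$. Rearranging,
\[
(1+\gamma_r+\eps_o)(\eps_s-\eps_o)=(\eps_o-\gamma_s)(\eps_r-\eps_o).
\]
Hence $|\eps_s-\eps_o|\le\frac{\eps_o}{1+\eps_o}|\eps_r-\eps_o|$, and the same holds with $r$ and $s$ exchanged. All the $\eps_r$ therefore have a common value $\eps\ge0$. So the weights agree with \eqref{rule} at the arguments $0$ and $1$.

\medskip
{\bf More dice.} Let $N\ge3$, and suppose that the weights agree with \eqref{rule} at all arguments up to $N-2$. Then $\cA'=\cA$ at every $k$ with $|k|<N$, except possibly at the corners $(N-1)e_r$.

We shall use the following consequence of \eqref{Afall}. A polynomial $q$ not involving $k_t$ extends from the face $k_t=0$ to a polynomial of the same degree annihilated by $\cA$, namely
\begin{equation}\label{ext}
\sum_{j\ge0}\frac{\ff{k_t}{j}}{j!\,\theta_t^j\,[c_t]_j}\,(-\cA)^jq .
\end{equation}

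Let $f$ be a polynomial of degree at most $2$ with $\cA f=0$. By \eqref{face} and \eqref{ext}, there is another such polynomial $\tilde f$ that agrees with $H'f$ on the face $k_o=0$. The difference $\psi=\tilde f-H'f$ vanishes on that face, and $\cA\psi(k)=0$ for $|k|<N$ away from the corners. We claim that $\psi=0$.

Let $Z$ consist of the points with $|k|<N$ and the points of $S_N$ having at least two positive non-blank coordinates. If $k+e_o\in Z$, then $k$ is not a corner, and $k$ and all its neighbours lie in $Z$. The equation $\cA\psi(k)=0$ expresses $\psi(k+e_o)$ through values at points with smaller blank coordinate. By induction on that coordinate, $\psi=0$ on $Z$.

On $S_N$ the function $\psi=\tilde f-f$ has degree at most $2$ and vanishes for $x_o=0$. Thus $\psi=x_o\sum_tl_tx_t$ on $S_N$, for some constants $l_t$. For distinct $r,s\ne o$ the point $(N-2)e_o+e_r+e_s$ lies in $Z$, so
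\begin{equation}\label{lll}
(N-2)l_o+l_r+l_s=0 .
\end{equation}
The equation $\cA\psi=0$ at the point $(N-2)e_o+e_r$, which is not a corner, reads
\[
(N-1)\,B_o(N-2)\,\bigl((N-1)l_o+l_r\bigr)+(N-2)\,B_r(1)\,\bigl((N-2)l_o+2l_r\bigr)=0 .
\]
So $l_r=-t_rl_o$, where $t_r$ is an average of $N-1$ and $(N-2)/2$ with positive weights. Then $t_r+t_s>N-2$, and \eqref{lll} forces $l_o=0$. All the $l_t$ vanish, and the claim follows.

Thus $H'f=\tilde f$ is annihilated by $\cA$ and equals $f$ on $S_N$. By uniqueness of such an extension, $H'f=f$. Therefore $(\cA'-\cA)f=0$ at each corner $(N-1)e_r$. By \eqref{ext} with $t\ne r$, the restriction of $f$ to the $r$th axis can be any quadratic. Hence $B_r(N-1)$ and $D_r(N-1)$ agree with \eqref{rule}. Induction on $N$ completes the proof of Theorem 2.

\section{The Racah case}

Here $\eps=1$. We extend the operators and the inner product of Section 3 to the variable $y_0$, with $c_0=\rho$. We keep $Y=y_1+\dots+y_{d+1}$, so that $Y_{d+1}=y_0+Y$. Let $\cH_t$ be the space of harmonic polynomials in $y_0,\dots,y_t$, and let $\Pi_t$ be the projection onto it along the multiples of $Y_t$. The \emph{weight} of a form $v\in\cH_t$ is $c_0+\dots+c_t+2\deg v$.

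\medskip
{\bf Orthogonality.}
For a form $v\in\cH_{t-1}$ of weight $\kappa$, put
\begin{equation}\label{br}
\{v\}_j=v\,y_t^j\,{}_2F_1(-j,\,1-c_t-j;\,\kappa;\,-Y_{t-1}/y_t),
\end{equation}
and extend linearly in $v$. By \eqref{rad}, $\{v\}_j\in\cH_t$. By \eqref{Yj}, this construction takes orthogonal forms to orthogonal forms, and the Chu--Vandermonde sum gives
\begin{equation}\label{brnorm}
\|\{v\}_j\|^2=\|v\|^2\,j!\,(c_t)_j\,\frac{(\kappa+c_t+j-1)_j}{(\kappa)_j}.
\end{equation}
Starting from $1\in\cH_0$ and iterating, we obtain $\binom{n+t-1}{t-1}$ orthogonal forms of degree $n$ in $\cH_t$. This is the dimension of that part of $\cH_t$, so we have a basis. For $t=d+1$ and $n=N$ it consists of the $\Psi_x$ in \eqref{Psi}. All matrices of operators on $\cH_t$ below refer to this basis.

Since $Y\equiv-y_0$ modulo $Y_{d+1}$, we can read off from \eqref{Psi} that
\begin{equation}\label{ground}
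\langle\Psi_x,Y^N\rangle=\langle\Psi_x,(-y_0)^N\rangle=N!\,(\rho)_N\prod_{r=1}^{d+1}\frac{(c_r)_{x_r}}{(\kappa_{r-1})_{x_r}}>0 .
\end{equation}
Let $F$ be a form of degree $N$ in $y_1,\dots,y_{d+1}$. Then $F=\sum_a(N!/a!)\,UF(a)\,y^a$, and \eqref{V} says that
\begin{equation}\label{VU}
(VUF)(x)=\frac{\langle\Psi_x,F\rangle}{\langle\Psi_x,Y^N\rangle}.
\end{equation}
In particular $V1=1$, so $K^\rho$ has unit row sums. By \eqref{brnorm} and \eqref{ground}, the weight \eqref{pirho} is proportional to $\langle\Psi_x,Y^N\rangle^2/\|\Psi_x\|^2$. Parseval's identity then gives
\[
\sum_x\pi^\rho(x)\,VUF(x)\,VUF'(x)=\text{const}\cdot\langle\Pi_{d+1}F,\Pi_{d+1}F'\rangle .
\]

Now $R_m=VUF_m$, where $F_m=Y^{N-|m|}p_m$. Apply the construction \eqref{br} to $v=p_m$ with $j=N-|m|$, taking $y_0$ as the new variable and $Y$ in place of $Y_{t-1}$. The result is a nonzero harmonic form, congruent modulo $y_0+Y$ to a multiple of $F_m$. It is therefore a nonzero multiple of $\Pi_{d+1}F_m$. These forms are mutually orthogonal because the $p_m$ are. So the $R_m$ form an orthogonal basis of $L^2(\pi^\rho)$, and detailed balance follows.

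\medskip
{\bf Degrees.}
Let $E_r=2y_r\partial_r+c_r$, and for $r\ne s$ let
\begin{align*}
L_{rs}&=y_ry_s(\partial_r-\partial_s)^2+(c_ry_s-c_sy_r)(\partial_r-\partial_s)\\
&=y_s\Delta_r+y_r\Delta_s-\tfrac12(E_rE_s-c_rc_s).
\end{align*}
This operator is symmetric, and it commutes with multiplication by $y_r+y_s$ and by the other variables. Thus for $r,s\le t$ it preserves $\cH_t$, and it commutes with all later steps \eqref{br}. For a set $J$ of indices, let $Y_J,\Delta_J,E_J,c_J$ be the sums of $y_r,\Delta_r,E_r,c_r$ over $J$. Using $4y_r\Delta_r=(E_r-1)^2-(c_r-1)^2$, we get
\begin{equation}\label{cas}
L_J:=\sum_{r<s\text{ in }J}L_{rs}=Y_J\Delta_J-\tfrac14(E_J-1)^2+\tfrac14(c_J-1)^2 .
\end{equation}
In particular, for the interval $J=[0,r]$ we have $L_J\Psi_x=\frac14\bigl((c_J-1)^2-\xi_r\bigr)\Psi_x$.

By \eqref{VU}, multiplying $VUF$ by $\xi_r$ therefore amounts to replacing $F$ by $(c_J-1)^2F-4L_JF$ and then setting $y_0=-Y$. The $L_{st}$ with $s,t\ge1$ commute with $Y$, while $L_{0s}F$ becomes $-Y\Delta_sF-\rho y_s\partial_sF$. So the power of $Y$ dividing $F$ drops by at most one. Starting from $F=Y^N$, we see that every polynomial of degree $n\le N$ in $\xi_1,\dots,\xi_d$ equals $VUF$ for some $F$ divisible by $Y^{N-n}$. It thus lies in the span of the $R_m$ with $|m|\le n$.

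Both spaces have dimension $\binom{n+d}{d}$, and so coincide, provided that a polynomial of degree at most $N$ in the $\xi_r$ which vanishes on $S_N$ is zero. To check this, write $\xi_r=\varphi_r(s_r)$, where $s_r=x_1+\dots+x_r$ and $\varphi_r$ is injective on $\mathbb N_0$. The range of the variables is $0\le s_1\le\dots\le s_d\le N$. We argue by induction on $d+N$, for arbitrary injective $\varphi_r$. The points with $s_1=0$ show that the polynomial is divisible by $\xi_1-\varphi_1(0)$. The quotient has degree at most $N-1$ and vanishes for $1\le s_1\le\dots\le s_d\le N$, so it is zero. Hence $R_m$ has degree exactly $|m|$ in the $\xi_r$.

\medskip
{\bf A sign property.}
We claim that for $1\le s<t\le d+1$ the operator
\[
M_{st}=\sum_{r=s}^{t-1}L_{rt}=L_{[s,t]}-L_{[s,t-1]}
\]
has nonnegative off-diagonal entries.

Fix $s$ and put $I=[0,s-1]$. On $\cH_t$, for $t\ge s-1$, define
\[
A_t^-=-\Delta_I,\qquad A_t^0=\Pi_tE_I,\qquad A_t^+=-\Pi_tY_I .
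\]
We first show by induction on $t$ that these three matrices are nonnegative. For $t=s-1$ we have $A_t^\pm=0$, and $A_t^0$ is diagonal and positive.

For the inductive step let $v$ be a basis form of $\cH_{t-1}$ of weight $\kappa$. Write $W=Y_{t-1}$ and $y=y_t$, and omit the subscript from $A^\pm_{t-1}$ and $A^0_{t-1}$. By \eqref{br},
\[
\{v\}_j=v\,\bigl(y^j-q_1Wy^{j-1}+q_2W^2y^{j-2}-\cdots\bigr),\qquad q_i\ge0,
\]
with $q_i=0$ for $i>j$. Any element $\sum_j\{v_j\}_j$ of $\cH_t$ is congruent to $\sum_jv_jy^j$ modulo $W$, and this residue determines the $v_j\in\cH_{t-1}$. So we may compute modulo $W$. There
\[
\Delta_I(Wv)\equiv E_Iv\equiv A^0v,\qquad \Delta_I(W^2v)\equiv E_I(Wv)\equiv2Y_Iv\equiv-2A^+v,
\]
and higher powers of $W$ contribute nothing. It follows that
\begin{equation}\label{Am}
A_t^-\{v\}_j=\{A^-v\}_j+q_1\{A^0v\}_{j-1}+2q_2\{A^+v\}_{j-2}.
\end{equation}
Thus $A_t^-$ is nonnegative. So is its adjoint $A_t^+$, because the basis is orthogonal.

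For $A_t^0$ we may assume that $\psi=\{v\}_j$ has positive degree, so that its weight $\kappa'=\kappa+c_t+2j$ exceeds $2$. Then
\[
A_t^0\psi=E_I\psi+\frac2{\kappa'-2}\,Y_tA_t^-\psi ,
\]
since the right side is harmonic by \eqref{rad} and the relation $[\Delta_r,E_r]=2\Delta_r$. Reducing modulo $W$ and using \eqref{Am}, we obtain
\begin{align}
A_t^0\{v\}_j-\{A^0v\}_j&=2q_1\{A^+v\}_{j-1}\nonumber\\
&\quad+\frac2{\kappa'-2}\Bigl(\{A^-v\}_{j+1}+q_1\{A^0v\}_j+2q_2\{A^+v\}_{j-1}\Bigr).\label{A0}
\end{align}
The right side has nonnegative coefficients, and the induction is complete.

Next let $J=[s,t]$. We have $Y_J\Delta_J\psi\equiv Y_I\Delta_I\psi$ modulo $Y_t$, and $E_J=\kappa'-E_I$ on forms of the degree of $\psi$. So \eqref{cas} gives
\[
L_{[s,t]}\psi=\tfrac12(\kappa'-2)A_t^0\psi+L_I\psi+\text{const}\cdot\psi ,
\]
and $L_I$ is diagonal. For $t>s$, subtract the corresponding formula for $L_{[s,t-1]}$. Up to a multiple of $\psi$, we find that $2M_{st}\psi$ equals
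\[
(\kappa'-2)\bigl(A_t^0\{v\}_j-\{A^0v\}_j\bigr)+(\kappa'-\kappa)\{A^0v\}_j .
\]
By \eqref{A0} this has nonnegative coefficients. The claim follows on $\cH_t$, and hence on $\cH_{d+1}$, because $M_{st}$ commutes with the later steps \eqref{br}.

\medskip
{\bf Positivity of the kernel.}
From now on sums over colours exclude the index $0$. Let $z_*=\min_rz_r\ge1$. For $0\le\zeta<z_*$ put
\[
\tau_r=\frac1{z_r-\zeta},\qquad \Omega(\zeta)=\prod_r(z_r-\zeta)^{c_r},\qquad \cL(\zeta)=\sum_{r<s}\tau_r\tau_sL_{rs}.
\]
Expanding the definition of $L_{rs}$ gives
\begin{equation}\label{Lz}
\cL(\zeta)=\Bigl(\sum_r\tau_ry_r\Bigr)\sum_r\tau_r\Delta_r-\sum_{r,s}\tau_r\tau_sy_ry_s\partial_r\partial_s-\Bigl(\sum_r\tau_rc_r\Bigr)\sum_r\tau_ry_r\partial_r .
\end{equation}
Apply this to $g=\sigma_\zeta h_m$. The first term vanishes because $h_m$ is harmonic, and the chain rule turns the others into $-g_{\zeta\zeta}+(\sum_r\tau_rc_r)g_\zeta$. The operator $\cL$ differentiates only along the planes $Y=\text{const}$, so we may restrict to $Y=1$ and use \eqref{conf}. By homogeneity,
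\begin{equation}\label{ode}
(\Omega Q_m')'\,p_m+\Omega Q_m\,\cL(\zeta)p_m=0 .
\end{equation}

Define a matrix $\hat\cL(\zeta)$ on $S_N$ by $\hat\cL\,VUF=VU\cL F$. Its row sums are zero, since $\cL Y^N=0$. By \eqref{ode} it is diagonal in the orthogonal basis $R_m$, and so it is symmetric in $L^2(\pi^\rho)$. By \eqref{VU} and \eqref{ground}, the entry $\hat\cL(x,x')$ has the sign of the coefficient of $\Psi_{x'}$ in $\cL\Psi_x$.

Assume \eqref{order}, and put $\tau_0=0$. Then $\tau_0\le\tau_1\le\dots\le\tau_d$, and
\[
\cL(\zeta)=\sum_{1\le s<t\le d+1}(\tau_s-\tau_{s-1})\,\tau_t\,M_{st}.
\]
By the sign property, the off-diagonal entries of $\hat\cL$ are nonnegative. For any real function $u$ on $S_N$, with $u_-=\min(u,0)$, we therefore have in $L^2(\pi^\rho)$
\begin{equation}\label{dir}
(\hat\cL u,u_-)=-\frac12\sum_{x\ne x'}\pi^\rho(x)\hat\cL(x,x')\bigl(u(x)-u(x')\bigr)\bigl(u_-(x)-u_-(x')\bigr)\le0 .
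\end{equation}

Let $f=\sum f_mR_m$ be a nonnegative function, and set
\[
u(\zeta)=\sum_mf_m\,\frac{Q_m(\zeta)}{Q_m(0)}\,R_m .
\]
This is a polynomial in $\zeta$, with $u(0)=f$ and $u(1)=K^\rho f$. By \eqref{ode}, $(\Omega u')'+\Omega\hat\cL u=0$. Take the inner product with $u_-$ and integrate by parts over $[0,T]$, where $T<z_*$. Since $u_-(0)=0$, inequality \eqref{dir} gives
\[
\int_0^T\Omega\,\|(u_-)'\|^2\,d\zeta\le\Omega(T)\,\bigl(u'(T),u_-(T)\bigr).
\]
The right side tends to zero as $T\to z_*$, because $\Omega(z_*)=0$. Hence $u_-=0$ on $[0,z_*]$, and in particular $K^\rho f=u(1)\ge0$. So $K^\rho$ is a transition kernel.

\medskip
{\bf Necessity of the ordering.}
Take $N=1$. Then $\deg Q_m\le1$, and \eqref{ode} at $\zeta=0$ shows that $K^\rho$ is the identity plus $\hat\cL(0)/\sum_t\beta_t$. Let $r\le d$. We have
\[
\Psi_{e_r}=y_r-\frac{c_r\,Y_{r-1}}{\rho+c_1+\dots+c_{r-1}} .
\]
The coefficient of $\Psi_{e_{d+1}}$ in $\cL(0)\Psi_{e_r}$ is its coefficient of $y_{d+1}$. By \eqref{Lz} this is
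\[
\theta_{d+1}\,c_r\Bigl(\theta_r-\frac{\theta_1c_1+\dots+\theta_{r-1}c_{r-1}}{\rho+c_1+\dots+c_{r-1}}\Bigr).
\]
If \eqref{order} fails, there are $s<r\le d$ with $\theta_s>\theta_r$. As $\beta_s\to\infty$ the fraction tends to $\theta_s$, so $K^\rho(e_r,e_{d+1})<0$ for large $\beta_s$. This completes the proof of Theorem 3.

\section{Concluding remarks}

Several of our tools come from earlier work. After the substitution $y_r\mapsto y_r^2$, the polynomials $h_m$ and $p_m$ become ellipsoidal and sphero-conal harmonics in the product form due to Niven. Volkmer \cite{Vo} developed these for arbitrary positive $c_r$, used identities equivalent to \eqref{conf} and \eqref{cone}, and solved the Dirichlet problem on an ellipsoid. Theorem 1 is a lattice counterpart of that solution, in which Step 1 plays the part of the passage between two confocal ellipsoids.

Iliev connected the Rahman polynomials with the Gaudin model in \cite{I1}. In \cite{I2} he constructed the orthogonal system $P_m$ for distinct $z_r$, as eigenfunctions of nearest-neighbour difference operators. So the orthogonality proved in Section 3 is known, and \eqref{ode} is the usual Gaudin eigenvalue equation. An operator with the eigenvalues $Q_m(\zeta)$ is called the Baxter $Q$-operator of the Gaudin model in \cite{EFK}. In that language, we have shown that a ratio of two such operators is the transition matrix of a dice game. The basis \eqref{br}, and the appearance of the Racah weight in connection coefficients between bases of this kind, are also standard; see \cite{DGVV,IX}. To our knowledge the new results are the chain \eqref{K} with its spectral resolution, its characterization in Theorem 2, and the positivity criterion in Theorem 3.

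Two questions remain open. The kernel $K^\rho$ is given by a finite formula, but its positivity was proved by a maximum principle, and we have no description of it as simple as Steps 1--3. Nor have we found a $q$-analogue that retains a separate saving probability for each colour.

\end{document}
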